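# Markov kernels are represented by random diffeomorphisms in dimension at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed connected manifold of dimension at least two, every positive lower semicontinuous transition density is represented by a random $C^\infty$ diffeomorphism. So is every lower semicontinuous noise filling a ball around the image of a diffeomorphism. No smallness assumption is needed. Doubly stochastic kernels are represented by volume-preserving diffeomorphisms, and positive ones on symplectic manifolds by Hamiltonian diffeomorphisms. Positive $C^k$ densities are represented by compact finite-dimensional families of $C^k$ diffeomorphisms. We also prove representation theorems for smooth and continuous maps with varying supports. In particular, every weakly continuous family of probability measures on $\mathbb R^n$ with convex supports is represented by a random continuous map.

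## 1. Introduction

A *random map* from $X$ to $N$ is a jointly measurable map $G:\Omega\times X\to N$, where $\Omega$ is a probability space. It is called continuous, smooth, or a diffeomorphism if every $G(\omega,\cdot)$ is. It *represents* a family of probability measures $(\mu_x)_{x\in X}$ if $G(x)$ has law $\mu_x$ for **every** $x$.

Manifolds are smooth, second countable and without boundary. We write $m$ for a Riemannian volume, normalized when the manifold is closed, and $d$ for the Riemannian distance.

A *kernel* is a lower semicontinuous function $p:X\times N\to[0,\infty]$ with $\int p(x,y)\,dm(y)=1$ for all $x$. We identify it with the family $\mu_x=p(x,\cdot)m$. If $X=N$ and also $\int p(x,y)\,dm(x)=1$ for all $y$, then $p$ is *doubly stochastic*. The *positivity set* $U=\{p>0\}$ is open and has fibres $U_x=\{y:(x,y)\in U\}$. A *section* of $U$ is a continuous map whose graph lies in $U$.

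### Previous results

Measurable representations always exist (Kifer [Ki]). The best regularity results known to me are the following.

* **Continuous maps.** Blumenthal and Corson [BC] treat weakly continuous families with full support in a compact, connected, locally connected metric space. Jost, Kell and Rodrigues [JKR, Theorems B and C] treat positive Hölder densities on closed manifolds, and continuous densities with small strictly convex supports.
* **Smooth maps.** Quas [Q] treats smooth positive densities on closed manifolds. Jost, Matveev, Portegies and Rodrigues [JMPR] obtain uniformly $C^k$ maps from $C^k$ densities that satisfy boundary decay conditions and whose supports form a $C^k$ family of copies of one manifold with boundary. These maps need not be invertible.
* **Diffeomorphisms.** Proposition 8.1 of [JKR] applies to sufficiently small, smoothly varying perturbations of a diffeomorphism, under ellipticity assumptions. See also [BV, Example 1.7]. Invertibility there comes from $C^1$-closeness to the unperturbed map. Zmarrou and Homburg [ZH, Appendix A] give a criterion for a class of chains on the circle.

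### New results

Our main theorem is not perturbative, and it requires no differentiability of the kernel.

Let $M$ be a closed connected Riemannian manifold. Let $F:TM\to[0,\infty)$ be continuous, positively homogeneous of degree one, and positive off the zero section. Let $D(x,y)$ be the infimum of $\int F(\dot c)$ over piecewise smooth paths from $x$ to $y$. Let $R:M\to(0,\infty)$ satisfy
$$R(x)\le D(x,z)+R(z)\qquad\text{for all }x,z. \tag{1}$$
Since $F$ is comparable to the Riemannian norm, $D$ and $R$ are continuous. The main case is $D=d$, where (1) says that $R$ is 1-Lipschitz.

**Theorem 1.** *Let $\dim M\ge2$, let $f$ be a homeomorphism of $M$, and let $p$ be any kernel with positivity set*
$$U=\{(x,y):D(f(x),y)<R(f(x))\}.$$

*(a) There is a random $C^\infty$ diffeomorphism $G$, isotopic to the identity, such that $G\circ f$ represents $p$ and has its graph in $U$.*

*(b) If $f$ preserves $m$ and $p$ is doubly stochastic, then $G$ can be chosen to preserve $m$.*

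*(c) If $M$ is symplectic with Liouville measure $m$, then every everywhere positive doubly stochastic kernel is represented by a random Hamiltonian diffeomorphism.*

Here are some special cases.

* Take $f=\mathrm{id}$ and $R$ a large constant. Then **every positive kernel is represented by a random $C^\infty$ diffeomorphism**.
* A continuous positive kernel is represented by volume-preserving diffeomorphisms if and only if $m$ is stationary. This is a smooth analogue of the Birkhoff–von Neumann theorem.
* If $f$ is a $C^r$ diffeomorphism, every kernel with fibres $B(f(x),\varepsilon)$ is represented by $C^r$ diffeomorphisms, for every $\varepsilon>0$. The same holds on a torus for fibres $f(x)+C$, where $C\ni0$ is bounded, open and convex.

Both the dimension bound and the Lipschitz constant 1 are sharp (Section 7). For differentiable positive kernels we also obtain uniform bounds.

**Theorem 2.** *Let $\dim M\ge2$ and $1\le k\le\infty$. Let $p\in C^k(M\times M)$ be a positive kernel. Then $p$ is represented by a $C^k$ map $G:\Theta\times M\to M$, where the probability space $\Theta$ is a finite disjoint union of compact cubes and every $G(\theta,\cdot)$ is a diffeomorphism.*

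Thus, in dimension at least two, "smooth maps" in Quas's theorem can be replaced by "diffeomorphisms" with no further hypothesis.

If invertibility is not required, the supports can be much more general. In the next two theorems, $X$ is a separable metrizable space and $N$ is a connected manifold. Neither needs to be compact.

**Theorem 3.** *Let $p$ be a kernel on $X\times N$ whose positivity set $U$ has connected fibres and a section $f$. Then $p$ is represented by a random section of $U$ homotopic to $f$. If $X$ is a manifold, this random section can be chosen $C^\infty$.*

No smoothness, decay or convexity is assumed, and the topology of $U_x$ may change with $x$.

**Theorem 4.** *Let $(\mu_x)_{x\in X}$ be a weakly continuous family of probability measures on $N$. Assume one of the following.*

*(a) $N=\mathbb R^n$ and every $\operatorname{supp}\mu_x$ is convex.*

*(b) There is an open $U\subset X\times N$, with connected fibres and a section, such that $\mu_x(U_x)=1$ and $U_x\subset\operatorname{supp}\mu_x$ for all $x$.*

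*Then $(\mu_x)$ is represented by a random continuous map $G$ with $G(x)\in\operatorname{supp}\mu_x$ for all $x$.*

These measures may be singular. In (a) their supports may be unbounded and may change dimension.

Theorems 1 and 3 assert no uniform derivative bounds and no $C^1$-closeness to $f$. Such conclusions are false under their hypotheses (Section 7).

### Tools and credits

We use Moser's argument [Mo] in the following form. Let $\rho_0,\rho_1$ be positive $C^1$ densities on $M$, and let $W$ be a $C^1$ vector field with $\operatorname{div}W=\rho_0-\rho_1$. Then the time-one map of
$$W/\big((1-t)\rho_0+t\rho_1\big) \tag{2}$$
pushes $\rho_0m$ to $\rho_1m$. Its use for representation problems goes back to [Q, JKR, JMPR].

For Theorem 1(c) only, we use this consequence of Katok's Basic Lemma [Ka], stated in [OW, Section 2].

> **(K)** Let $M$ be closed, connected and symplectic. For every measure-preserving bijection $\varphi$ of $M$ and every $\eta>0$, there is a Hamiltonian diffeomorphism $g$ with $m\{x:d(\varphi(x),g(x))>\eta\}<\eta$.

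The approximations in Section 3 adapt classical ideas on approximating measurable maps by homeomorphisms and diffeomorphisms, due to Oxtoby, Ulam, Alpern and others; see [AP, BG]. Averaging over diffeomorphisms to obtain uniform convergence also appears in [OW]. Section 6 follows the pattern of Michael's selection theorem [Mi].

## 2. From domination to exact representation

**Lemma 5.** *Fix an open set $U$ and a class $\mathcal G$ of maps. Suppose that for every kernel $p$ with positivity set $U$ there is a continuous kernel $r\le\frac32p$ represented by a random element of $\mathcal G$. Then every kernel with positivity set $U$ is represented by a random element of $\mathcal G$. The same holds with "doubly stochastic kernel" in place of "kernel" throughout.*

*Proof.* Put $p_0=p$. Given $p_{j-1}$, choose $r_j\le\frac32p_{j-1}$ as in the hypothesis, and put $p_j=2p_{j-1}-r_j$. This function is lower semicontinuous, has the required integrals, and lies between $\frac12p_{j-1}$ and $2p_{j-1}$. So its positivity set is $U$, and the induction continues. We obtain
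$$p=\sum_{j=1}^J2^{-j}r_j+2^{-J}p_J .$$
For each $x$ the remainder has mass $2^{-J}$. Hence $p(x,\cdot)m=\sum_{j\ge1}2^{-j}r_j(x,\cdot)m$. Choose $j$ with probability $2^{-j}$ and use the random map representing $r_j$. ∎

## 3. Proof of Theorem 1

Replacing $p(x,y)$ by $p(f^{-1}(x),y)$, we assume $f=\mathrm{id}$. Thus $U=\{(x,y):D(x,y)<R(x)\}$, which contains the diagonal. In case (c), $U=M\times M$. We give $M\times M$ the maximum metric.

For a kernel $q$ and a map $g$, define probability measures on $M\times M$ by
$$\pi_q=q\cdot(m\otimes m),\qquad \gamma_g=(\mathrm{id},g)_*m .$$

### 3.1. Smoothing by diffeomorphisms

Choose smooth divergence-free vector fields $V_1,\dots,V_n$ spanning every tangent space. They exist because $\dim M\ge 2$: in charts where $m$ is Lebesgue measure, use the fields $(\partial_j\psi)\partial_i-(\partial_i\psi)\partial_j$ with $\psi$ compactly supported. In case (c), choose Hamiltonian fields.

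For $a\in\mathbb R^n$, let $H_a$ be the composition of the time-$a_i$ maps of the $V_i$. Each $H_a$ preserves $m$. On a neighbourhood of $0$ independent of $x$, the map $a\mapsto H_a(x)$ is a submersion.

Let $\theta,\theta'$ be independent random vectors with a common smooth density, supported in $[-1,1]^n$ and positive at $0$. Let $\delta>0$ be small. Integration along the fibres of the submersion $(x,a)\mapsto(x,H_a(x))$ shows that $H_{\delta\theta}$ represents a smooth kernel $k_\delta$. This kernel is doubly stochastic and positive on the diagonal. Also $d(x,H_{\delta\theta}(x))\le C\delta$ for a constant $C$.

For a probability measure $\pi$ on $M\times M$, put
$$S_\delta\pi(x,y)=\int k_\delta(x,z)\,k_\delta(z',y)\,d\pi(z,z').$$
We need three properties.

* **(S1)** For a diffeomorphism $g$, the smooth kernel $S_\delta\gamma_g$ is represented by $H_{\delta\theta'}\circ g\circ H_{\delta\theta}$. The graph of this map lies within $C\delta$ of the graph of $g$. The kernel is doubly stochastic if $g$ preserves $m$.
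* **(S2)** If $\pi_j\to\pi$ weakly and $\delta$ is fixed, then $S_\delta\pi_j\to S_\delta\pi$ in $C^1$. Indeed, the functions converge pointwise and are bounded in $C^2$.
* **(S3)** If $q$ is a kernel of class $C^l$, with $l\in\{0,1\}$, then $S_\delta\pi_q\to q$ in $C^l$ as $\delta\to0$. Indeed, since the $H_a$ preserve $m$,
$$S_\delta\pi_q(x,y)=\mathbb E\,q\big(H_{\delta\theta}(x),H_{\delta\theta'}^{-1}(y)\big).$$

### 3.2. Moving finitely many points

**Lemma 6.** *Let $R'>0$ satisfy (1). Let $x_1,\dots,x_s$ be distinct points, let $D(x_i,y_i)<R'(x_i)$, and let $\eta>0$. There is a smooth diffeomorphism $h$, isotopic to the identity, such that $d(h(x_i),y_i)<\eta$ for all $i$ and*
$$D(x,h(x))\le R'(x)\quad\text{for all }x\in M.$$

*Proof.* We move the points so that they all arrive at time $0$. Fix $T>\max R'$. There are numbers $0<T_i<R'(x_i)$ and smooth paths $c_i:\mathbb R\to M$ with
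$$c_i(t)=x_i\ \ (t\le-T_i),\qquad c_i(0)=y_i,\qquad F(\dot c_i)<1 .$$
To obtain $c_i$, take a smooth path $c$ from $x_i$ to $y_i$, stationary near its ends, of length less than $R'(x_i)$. Reparametrize it by a primitive of a smooth function $w>F(\dot c)$ with $\int w<R'(x_i)$.

*Removing collisions.* Choose smooth $\lambda_i:\mathbb R\to[0,1]$ vanishing exactly on $(-\infty,-T_i]$. For small $a=(a^1,\dots,a^s)\in(\mathbb R^n)^s$, put
$$c_i^a(t)=H_{\lambda_i(t)a^i}(c_i(t)).$$
Let $i\ne j$, with $T_i\ge T_j$. For $t\le-T_i$, the two paths rest at different points. For $t>-T_i$, the map $a^i\mapsto c_i^a(t)$ is a submersion, while $c_j^a(t)$ does not depend on $a^i$. Hence $\{(a,t):c_i^a(t)=c_j^a(t)\}$ is a submanifold of codimension $\dim M\ge2$. Its projection to the $a$-space is therefore null.

Choose a small $a$ outside these null sets, and rename $c_i^a$ as $c_i$. The graphs of the $c_i$ in $[-T,0]\times M$ are now disjoint. On $[-T,0]$ we still have $F(\dot c_i)<1$ and $c_i(t)=x_i$ for $t\le-T_i$. Also $d(c_i(0),y_i)<\eta$.

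*Extending to a flow.* Let $A_i=\{(t,c_i(t)):-T_i\le t\le0\}$. On $A_i$, inequality (1) gives
$$t+R'(c_i(t))\ge t+R'(x_i)-(t+T_i)>0 .$$
Extend $\dot c_i$ to a smooth time-dependent vector field $v_i$. Choose smooth cutoffs $\beta_i:[-T,0]\times M\to[0,1]$ with $\beta_i=1$ on $A_i$. We take their supports to be pairwise disjoint, to miss the other graphs, and to lie in
$$\{(t,z):\ t+R'(z)>0,\ F(v_i(t,z))<1\}.$$
Put $v=\sum\beta_iv_i$, and let $h$ be its flow from time $-T$ to time $0$.

Each $c_i$ is an integral curve, so $h(x_i)=c_i(0)$. For any $x$, we have $v(t,x)=0$ when $t\le-R'(x)$. So the trajectory of $x$ rests until time $-R'(x)$, and afterwards has $F$-speed at most one. Hence $D(x,h(x))\le R'(x)$. ∎

### 3.3. Correcting the volume

**Lemma 7.** *Let $\rho_j$ be smooth positive probability densities with $\rho_jm\to m$ weakly. There are smooth diffeomorphisms $\psi_j$, isotopic to the identity, such that $(\psi_j)_*(\rho_jm)=m$ and $\psi_j\to\mathrm{id}$ uniformly.*

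*Proof.* Fix a small $\varepsilon>0$. Cover $M$ by the open $\varepsilon$-balls $B_1,\dots,B_s$ centred on a maximal $\varepsilon$-separated set. By comparison of volumes, each ball meets fewer than $C_0$ others, where the integer $C_0$ does not depend on $\varepsilon$. Colour the balls with $C_0$ colours so that balls of one colour are disjoint, and number them colour by colour. Let $(\chi_i)$ be a subordinate smooth partition of unity, with zero functions discarded.

For $\rho=\rho_j$, put
$$a_i=\frac{\int\chi_i\rho\,dm}{\int\chi_i\,dm},\qquad \sigma_i=\sum_{l\le i}a_l\chi_l+\sum_{l>i}\chi_l\rho .$$
All $\sigma_i$ are positive, and $\sigma_0=\rho$. The difference $\sigma_{i-1}-\sigma_i$ has integral zero and compact support in $B_i$. It is therefore the divergence of a field compactly supported in $B_i$. By (2), a diffeomorphism supported in $B_i$ pushes $\sigma_{i-1}m$ to $\sigma_im$. The composition of these diffeomorphisms moves points by at most $2C_0\varepsilon$.

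As $j\to\infty$, every $a_i$ tends to $1$. So $\sigma_s=\sum a_i\chi_i\to1$ in $C^\infty$. Apply (2) with $W=\nabla\Delta^{-1}(\sigma_s-1)$. For large $j$, this pushes $\sigma_sm$ to $m$ and moves points by less than $\varepsilon$.

The total displacement is at most $(2C_0+1)\varepsilon$ for large $j$. Letting $\varepsilon$ tend to zero slowly with $j$ proves the lemma. ∎

### 3.4. Approximating a kernel by one graph

**Proposition 8.** *Let $q$ be a continuous kernel with compact support in $U$. There are a compact set $L\subset U$ and smooth diffeomorphisms $g_j$, isotopic to the identity and with graphs in $L$, such that $\gamma_{g_j}\to\pi_q$ weakly. If $q$ is doubly stochastic, the $g_j$ can be chosen to preserve $m$, and in case (c) to be Hamiltonian.*

*Proof.* Choose $0<\sigma<\min R$ so that $R'=R-\sigma$ satisfies $D(x,y)<R'(x)$ on $\operatorname{supp}q$. Put
$$L_0=\{D(x,y)\le R'(x)\},\qquad L=\{D(x,y)\le R(x)-\sigma/2\}.$$
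Then $L$ is a compact neighbourhood of $L_0$ in $U$.

Let $\eta>0$ be small. Partition $M$ into finitely many Borel sets $A_u$ of diameter less than $\eta$. The first marginal of $\pi_q$ is $m$, so we can partition each $A_u$ into Borel sets $A_{uv}$ with
$$m(A_{uv})=\pi_q(A_u\times A_v).$$
Ignore the pairs for which this number is zero. For the other pairs, choose $(a_{uv},b_{uv})\in\operatorname{supp}q\cap(A_u\times A_v)$. We will construct $g$ such that
$$\sum_{u,v}m\{x\in A_{uv}:d(g(x),b_{uv})>2\eta\}\le3\eta. \tag{3}$$
This implies $\gamma_g\to\pi_q$ as $\eta\to0$. Indeed, by uniform continuity, both measures integrate a continuous function $\phi$ to $\sum m(A_{uv})\phi(a_{uv},b_{uv})+o(1)$.

Choose compact sets $K_{uv}\subset A_{uv}$ of total measure greater than $1-\eta$. Choose disjoint open sets $O_{uv}$ with $K_{uv}\subset O_{uv}\subset B(a_{uv},\eta)$. By Vitali's covering theorem, there are finitely many disjoint closed geodesic balls $B_i$, each inside some $O_{uv}$, that cover $\bigcup O_{uv}$ up to measure $\eta$. We take their radii smaller than $\eta$ and than the injectivity radius.

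Let $x_i$ be the centre of $B_i$, and put $y_i=b_{uv}$ when $B_i\subset O_{uv}$. The point $(x_i,y_i)$ is within $\eta$ of $\operatorname{supp}q$. So $D(x_i,y_i)<R'(x_i)$ if $\eta$ is small. Let $h$ be given by Lemma 6.

Let $\zeta$ be a diffeomorphism, isotopic to the identity and supported in $\bigcup B_i$, that contracts most of each $B_i$ radially towards $x_i$. We choose it so that $d(h(\zeta(x)),y_i)<\eta$ for $x\in B_i$, except on a set of total measure less than $\eta$. Then $g=h\circ\zeta$ satisfies (3). Moreover, $(x,g(x))$ is within $2\eta$ of $(\zeta(x),h(\zeta(x)))\in L_0$. Letting $\eta\to0$ gives the required sequence $g_j$.

If $q$ is doubly stochastic, taking second marginals gives $(g_j)_*m\to m$. Apply Lemma 7 to these measures, and replace $g_j$ by $\psi_j\circ g_j$. The new maps preserve $m$. Since $\psi_j\to\mathrm{id}$ uniformly, their graph measures have the same limit, and their graphs eventually lie in $L$.

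In case (c), take $L=M\times M$ instead. The second marginal of $\pi_q$ is $m$, so each $A_v$ can be partitioned into sets $A'_{uv}$ with $m(A'_{uv})=m(A_{uv})$. By the isomorphism theorem for nonatomic standard measure spaces, some measure-preserving bijection sends each $A_{uv}$ to $A'_{uv}$ up to null sets. By (K), some Hamiltonian diffeomorphism satisfies (3). ∎

### 3.5. Cutting off the kernel

**Lemma 9.** *For every kernel $p$ with positivity set $U$, there is a continuous kernel $q\le\frac54p$ with compact support in $U$. If $p$ is doubly stochastic, $q$ can be chosen doubly stochastic.*

*Proof.* Choose nonnegative $p_j\in C_c(U)$ increasing to $p$. By Dini's theorem,
$$\alpha_j(x)=1-\int p_j(x,y)\,dm(y)$$
tends to zero uniformly. For the first assertion, take $q=p_j/(1-\alpha_j)$ with $j$ large.

Now let $p$ be doubly stochastic. Then $\beta_j(y)=1-\int p_j(x,y)\,dm(x)$ also tends to zero uniformly, and $\int\alpha_j\,dm=\int\beta_j\,dm$. Fix $k=k_\delta$ with support in $U$. Let $K$ be the integral operator with kernel $k$, and let $K^*$ be its transpose.

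The kernel of $KK^*$ is continuous, doubly stochastic and positive on the diagonal. Since $M$ is compact and connected, some power of $KK^*$ has kernel bounded below by a constant $b>0$. That power has norm at most $1-b$ on the continuous functions of mean zero. So $I-KK^*$ has a bounded inverse on this space. Put
$$u_j=(I-KK^*)^{-1}(\alpha_j-K\beta_j),\qquad v_j=\beta_j-K^*u_j,\qquad e_j=\|u_j\|_\infty+\|v_j\|_\infty .$$
Then $u_j+Kv_j=\alpha_j$, $K^*u_j+v_j=\beta_j$, and $e_j\to0$. Consequently
$$q(x,y)=\frac{p_j(x,y)+k(x,y)\big(e_j+u_j(x)+v_j(y)\big)}{1+e_j}$$
is nonnegative, continuous, doubly stochastic and compactly supported in $U$. It satisfies $q\le p+2e_jk$. Since $p$ has a positive lower bound on $\operatorname{supp}k$, we get $q\le\frac54p$ for large $j$. ∎

### 3.6. Conclusion

Take $q$ from Lemma 9, and take $L$ and $g_j$ from Proposition 8. Let $L'$ be a compact neighbourhood of $L$ in $U$. By lower semicontinuity, $p\ge c$ on $L'$ for some $c>0$.

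By (S3), we can fix $\delta$ so small that $\|S_\delta\pi_q-q\|_\infty<c/8$ and the closed $C\delta$-neighbourhood of $L$ lies in $L'$. By (S2), we can then fix $j$ so that $r=S_\delta\gamma_{g_j}$ satisfies $\|r-S_\delta\pi_q\|_\infty<c/8$.

By (S1), the smooth kernel $r$ is represented by $H_{\delta\theta'}\circ g_j\circ H_{\delta\theta}$. This random diffeomorphism is isotopic to the identity and has its graph in $L'$. Hence $r=0$ off $L'$, while on $L'$
$$r\le q+c/4\le\tfrac32p .$$
In cases (b) and (c), the random diffeomorphism is respectively volume-preserving and Hamiltonian, and $r$ is doubly stochastic. Lemma 5 now proves all three statements. ∎

## 4. Proof of Theorem 2

Let $\mathcal A$ be the affine space of functions $q\in C^k(M\times M)$ with $\int q(x,y)\,dm(y)=1$ for all $x$. Give it the $C^1$ topology. Let $\mathcal R\subset\mathcal A$ be the set of kernels that have a representation as in Theorem 2. Taking disjoint unions of parameter spaces shows that $\mathcal R$ is convex.

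*Step 1: every nonnegative $q\in\mathcal A$ lies in the closure of $\mathcal R$.* By (S1), $S_\delta\gamma_g\in\mathcal R$ for every smooth diffeomorphism $g$. Now apply Proposition 8 with $U=M\times M$, followed by (S2) and (S3). Taking $q=1$ shows in particular that $\mathcal R$ contains a positive kernel $r_0$.

*Step 2: $r_0$ is an interior point of $\mathcal R$.* Let $(G_\theta)_{\theta\in\Theta}$ represent $r_0$. For $q\in\mathcal A$ near $r_0$, put
$$W(x,\cdot)=\nabla\Delta^{-1}\big(r_0(x,\cdot)-q(x,\cdot)\big).$$
For each integer $l\ge0$, the operator $\nabla\Delta^{-1}$ is bounded from mean-zero $C^l$ functions to $C^l$ vector fields. This follows from the elliptic $W^{l+2,s}$ estimate with $s>\dim M$ and the Sobolev embedding. The operator also commutes with differentiation in $x$. Hence $W$ is jointly $C^k$, and $\|W\|_{C^1}\le C'\|r_0-q\|_{C^1}$.

Formula (2), with $x$ as a parameter, gives a $C^k$ map $T:M\times M\to M$ such that $T(x,\cdot)$ pushes $r_0(x,\cdot)m$ to $q(x,\cdot)m$. As $q\to r_0$, the map $T$ tends in $C^1$ to the projection $(x,y)\mapsto y$. Therefore
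$$G'_\theta(x)=T(x,G_\theta(x))$$
represents $q$, and $G'_\theta\to G_\theta$ in $C^1$, uniformly in $\theta$. The $G_\theta$ form a compact subset of the open set $\mathrm{Diff}^1(M)\subset C^1(M,M)$. So every $G'_\theta$ is a diffeomorphism when $q$ is close enough to $r_0$.

*Step 3.* Since $p>0$, we can write $p=tr_0+(1-t)q$ with $0<t<1$ and $q\in\mathcal A$ positive. By Steps 1 and 2, there is $r\in\mathcal R$ so close to $q$ that
$$r'=r_0+\tfrac{1-t}{t}(q-r)\in\mathcal R .$$
Then $p=tr'+(1-t)r\in\mathcal R$. ∎

## 5. Proof of Theorem 3

We verify the hypothesis of Lemma 5. If $X$ is a manifold, we first replace $f$ by a homotopic smooth section, using Whitney approximation and the openness of $U$. In that case all auxiliary functions on $X$ below are chosen smooth.

**Smoothing.** Embed $N$ as a closed submanifold of some $\mathbb R^n$, with a tubular retraction $\Pi:\mathcal T\to N$ that is a submersion. Let $\theta$ have a smooth density supported in the unit ball of $\mathbb R^n$. In this section, $k_\delta(z,\cdot)$ denotes the density of $\Pi(z+\delta\theta)$. It is defined when $z\in N$, $\delta>0$ and $\overline B(z,\delta)\subset\mathcal T$, and it is jointly continuous in $(\delta,z,y)$.

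For $q\in C_c(N)$, the function
$$qk_\delta=\int q(z)k_\delta(z,\cdot)\,dm(z)$$
tends uniformly to $q$ as $\delta\to0$. This follows by change of variables, since $z\mapsto\Pi(z+\delta\theta)$ tends to the identity in $C^1$ near $\operatorname{supp}q$, uniformly in $\theta$.

**Local data.** Fix $a\in X$. Approximating $p(a,\cdot)$ from below, choose a probability density $q_a\in C_c(U_a)$ with $q_a\le\frac98p(a,\cdot)$.

Cover $\operatorname{supp}q_a$ by finitely many closed coordinate balls in $U_a$. Since $U_a$ is connected, we can join $f(a)$ to their centres by smooth paths in $U_a$. Take one more closed coordinate ball $B\subset U_a$, centred at $f(a)$. Let $C_a$ be the union of all these balls and paths, and let $C_a'$ be a compact neighbourhood of $C_a$ in $U_a$.

By lower semicontinuity and compactness, there are an open neighbourhood $W_a$ of $a$ and a constant $c_a>0$ such that, for $x\in W_a$,
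$$f(x)\in B,\qquad q_a\le\tfrac54p(x,\cdot),\qquad c_a1_{C_a'}\le p(x,\cdot). \tag{4}$$
Choose $\delta_a>0$ so that the closed $\delta_a$-neighbourhood of $C_a$ in $\mathbb R^n$ lies in $\Pi^{-1}(C_a')$, and so that $\|q_ak_\delta-q_a\|_\infty\le c_a/8$ for $\delta\le\delta_a$. Then (4) gives
$$q_ak_\delta\le\tfrac{11}8p(x,\cdot)\qquad(x\in W_a,\ \delta\le\delta_a). \tag{5}$$

For $x\in W_a$ and $y\in\operatorname{supp}q_a$, define a path $\Gamma_a(x,y,\cdot):[0,1]\to C_a$ from $f(x)$ to $y$ in three pieces. It follows the coordinate segment in $B$ from $f(x)$ to $f(a)$. It then follows the chosen path to the centre of the first ball containing $y$, and finally the coordinate segment to $y$. Parametrize the pieces to be stationary near their ends. Then $\Gamma_a$ is Borel. For fixed $y$ it is continuous in $(x,t)$, and smooth in the manifold case.

**Global scales.** Take a countable locally finite partition of unity $(\phi_i)_{i\ge1}$ with $\operatorname{supp}\phi_i\subset W_{a_i}$. Abbreviate the index $a_i$ to $i$, and put $I(x)=\{i:x\in\operatorname{supp}\phi_i\}$.

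Choose a positive continuous function $\delta(x)$ with $\delta(x)\le\delta_i$ for $i\in I(x)$. By local finiteness and compactness, the function
$$x\mapsto\max_{i\in I(x)}\ \sup_{z\in C_i,\ y\in N}k_{\delta(x)}(z,y)/c_i$$
is locally bounded. By (4), there is therefore a positive continuous function $\eta$ with
$$\eta(x)\,k_{\delta(x)}(z,\cdot)\le\tfrac18p(x,\cdot)\qquad(i\in I(x),\ z\in C_i). \tag{6}$$

**The random map.** Put $s_i=\phi_1+\dots+\phi_i$, $s_0=0$, and $\eta_i=2^{-i-1}\eta$. Let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Let $\xi$ be uniform on $[0,1]$, and let $Y_i$ have law $q_im$. Take $\xi,\theta,Y_1,Y_2,\dots$ independent. Define
$$\tau_i(x)=\beta\Big(\frac{\xi-s_{i-1}(x)}{\eta_i(x)}\Big)\,\beta\Big(\frac{s_i(x)-\xi}{\eta_i(x)}\Big).$$
The function $\tau_i$ vanishes off the closed set
$$E_i=\{x:s_{i-1}(x)+\eta_i(x)/2\le\xi\le s_i(x)-\eta_i(x)/2\}.$$
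These sets are pairwise disjoint. They form a locally finite family, because $E_i\subset\{\phi_i>0\}$. Put
$$Z(x)=\begin{cases}\Gamma_i(x,Y_i,\tau_i(x)),&x\in E_i,\\ f(x),&x\notin\bigcup_iE_i,\end{cases}
\qquad G(x)=\Pi\big(Z(x)+\delta(x)\theta\big).$$
Since $\Gamma_i(x,y,0)=f(x)$, the first formula for $Z$ holds on a neighbourhood of $E_i$. So $Z$ and $G$ are continuous, and smooth in the manifold case.

We always have $Z(x)\in C_i$ for some $i\in I(x)$, and hence $G(x)\in C_i'\subset U_x$. Scaling all $\tau_i$ and $\delta$ to zero gives a homotopy from $G$ to $f$.

**The density.** The map $G$ represents $r(x,y)=\mathbb E\,k_{\delta(x)}(Z(x),y)$. This function is continuous, by the local bound above and dominated convergence.

Fix $x$. On the event $\{\tau_i(x)=1\}$, which depends only on $\xi$, we have $Z(x)=Y_i$. By (5), these disjoint events together contribute at most $\frac{11}8p(x,\cdot)$ to $r(x,\cdot)$.

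The intervals $[s_{i-1}(x),s_i(x)]$ cover $[0,1]$. So the probability that none of these events occurs is at most $\sum_i2\eta_i(x)\le\eta(x)$. By (6), this case contributes at most $\frac18p(x,\cdot)$.

Thus $r\le\frac32p$, and Lemma 5 completes the proof. ∎

## 6. Proof of Theorem 4

We smooth $\mu_x$ at scales $2^{-j}$, and use Theorem 3 to pass from each scale to the next. Write $S_x=\operatorname{supp}\mu_x$. Note that an open subset of $X'\times\mathbb R^n$ with nonempty convex fibres has a section whenever $X'$ is metrizable: glue locally constant sections by a partition of unity.

In case (a), use the Euclidean metric and put $\varepsilon\equiv1$. In case (b), give $N$ a complete Riemannian metric and $X\times N$ a sum metric, and put
$$\varepsilon(x,y)=\min\{1,\operatorname{dist}((x,y),U^c)\}.$$
In both cases $\varepsilon$ is continuous, and 1-Lipschitz in $y$. The open set $V=\{\varepsilon>0\}$ satisfies $\mu_x(V_x)=1$.

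For $j\ge1$ and $(x,y)\in V$, let $b_j(x,y,\cdot)$ be the probability density proportional to
$$\big(2^{-j}\varepsilon(x,y)-d(y,\cdot)\big)_+ .$$
For $(x,y)\notin V$, put $b_j(x,y,\cdot)=0$. Then $b_j(x,y,z)=0$ if $(x,z)\notin V$ or $d(y,z)\ge2^{-j}$.

The function $b_j$ is continuous at every $(x,y,z)$ with $(x,z)\in V$. This is clear if $(x,y)\in V$. Otherwise $y\ne z$ and $\varepsilon(x,y)=0$, so $b_j$ vanishes nearby. By weak continuity of $\mu_x$, the function
$$\rho_j(x,z)=\int b_j(x,y,z)\,d\mu_x(y)$$
is continuous on $V$. It vanishes off $V$, so it is a kernel.

Let $U^j$ be its positivity set. The fibre of $U^j$ over $x$ is $S_x+B(0,2^{-j})$ in case (a), and $U_x$ in case (b). By Theorem 3, $\rho_1$ is represented by a random section $G_1$ of $U^1$.

Now regard $U^j$ itself as a parameter space, and define
$$\kappa_j((x,z),z')=\frac1{\rho_j(x,z)}\int b_j(x,y,z)\,b_{j+1}(x,y,z')\,d\mu_x(y).$$
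This function is continuous where $(x,z')\in V$ and zero elsewhere. So it is a kernel on $U^j\times N$. Its positivity fibre over $(x,z)$ is
$$\bigcup_{y\in A}B\big(y,2^{-j-1}\varepsilon(x,y)\big),\qquad A=\{y\in S_x:d(y,z)<2^{-j}\varepsilon(x,y)\}. \tag{7}$$

In case (a), $A$ is nonempty and convex. So the fibres (7) are nonempty and convex, and a section exists.

In case (b), the condition $y\in S_x$ in the definition of $A$ is automatic, and $z\in A$. Since $\varepsilon$ is 1-Lipschitz in $y$, the set $A$ contains every minimizing geodesic from one of its points to $z$. So the fibres (7) are connected, and $(x,z)\mapsto z$ is a section.

Theorem 3 therefore gives random continuous maps $\Phi_j:U^j\to N$ that represent $\kappa_j$ and take values in the fibres (7). In particular,
$$(x,\Phi_j(x,z))\in U^{j+1},\qquad d(z,\Phi_j(x,z))<2^{1-j}.$$
Take $G_1,\Phi_1,\Phi_2,\dots$ independent, and put $G_{j+1}(x)=\Phi_j(x,G_j(x))$. By Fubini's theorem,
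$$\int\rho_j(x,z)\,\kappa_j((x,z),z')\,dm(z)=\rho_{j+1}(x,z').$$
So $G_j$ represents $\rho_j$ for every $j$.

The maps $G_j$ converge uniformly to a random continuous map $G$. Since $\rho_j(x,\cdot)m\to\mu_x$ weakly, $G(x)$ has law $\mu_x$. Finally, $\operatorname{dist}(G_j(x),S_x)<2^{-j}$ for all $j$, so $G(x)\in S_x$. ∎

## 7. Sharpness

**Theorems 1 and 2 fail in dimension one.** Obstructions on the circle are known; see [Q, ZH]. Here is a short example. On $\mathbb R/2\pi\mathbb Z$, take the positive doubly stochastic kernel
$$p(x,y)=1+\tfrac12\cos(y-5x).$$
For any homeomorphism $g$, the function $\cos g$ has total variation $4$. So $\mathbb E\cos G$ has variation at most $4$ for any random homeomorphism $G$. But a representation of $p$ satisfies $\mathbb E\cos G(x)=\frac14\cos5x$, which has variation $5$.

**The Lipschitz constant 1 in (1) is optimal.** Let $\dim M\ge2$ and $\Lambda>1$. Fix $x_0\in M$ and a small $a>0$, and put $B=B(x_0,a)$. Choose a smooth $\Lambda$-Lipschitz function $R\ge a$, equal to $a$ off $B$, with $R(x_0)>2a$. We claim that *no* kernel with positivity set $\{d(x,y)<R(x)\}$ is represented by random homeomorphisms.

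Suppose $G$ were such a representation. Testing on a countable dense set shows that, almost surely, $d(x,G(x))\le R(x)$ for all $x$. Thus $G(\partial B)\subset\overline B(x_0,2a)$. For small $a$, the complement of $\overline B(x_0,2a)$ is connected and contains points outside $G(B)$. It misses the boundary of $G(B)$, so it misses $G(B)$. Hence $d(x_0,G(x_0))\le2a$ almost surely. This contradicts the positivity of the kernel on $B(x_0,R(x_0))$.

In particular, a smooth density with arbitrarily small, strictly convex, smoothly varying supports need not be representable by diffeomorphisms. So the smallness in [JKR, Proposition 8.1] cannot mean smallness of the supports alone.

**Neither hypothesis on $U$ in Theorem 3 can be dropped.** For connectedness, take $X=[0,1]$, and let every $U_x$ be the union of the same two separated intervals, with masses that vary with $x$. A continuous map cannot pass from one interval to the other, so there is no continuous representation.

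For the section, take $X=S^2$, and let $\mu_x$ be uniform on the $\frac12$-neighbourhood in $\mathbb R^3$ of the unit circle in $x^\perp$. The fibres are connected. A continuous representation, projected to $x^\perp$, would give a nowhere vanishing tangent field on $S^2$.

**Theorems 1 and 3 admit no derivative bounds.** If $\mathbb E\operatorname{Lip}(G)<\infty$, then $x\mapsto\int\phi\,d\mu_x$ is Lipschitz for every Lipschitz function $\phi$. This fails for $p(x,y)=1+u(x)\phi(y)$, where $\phi\ne0$ is smooth with mean zero and $u$ is small, continuous and not Lipschitz. The obstructions in [JMPR] concern representations with uniform bounds, so they are consistent with our results.
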